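\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\Rc}{\check R}
\newcommand{\Lc}{\check L}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\mb}{\bar\mu}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\bC}{\mathbb C}

\begin{document}

\title{Double zeroes, higher-spin Hubbard models and locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fusion of non-additive $R$-matrices is known to preserve regularity when the
unitarity function has a simple zero. Here the double zero is treated. The
fused matrix is either regular, or its value at coincident points generates a
hierarchy of independent local Hamiltonians which commute with all the transfer
matrices. In the presence of crossing symmetry this value is determined at every
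fusion level. Two problems left open by Maassarani for the fused multi-flavor
Hubbard models are thereby solved. For any spin $s\geq 1$, any coupling and any
numbers of flavors, there is no regular point, and local Hamiltonians exist
nonetheless. At generic parameters the first of them has, on an open chain, the
energy levels of a Sutherland model, with explicit multiplicities. For
half-odd-integer spin and generic parameters the transfer matrices also generate
a nearest-neighbor Hamiltonian of Hubbard type. For integer spin they generate
no local operator other than sums of one-site terms.
\end{abstract}

\section{Introduction}

A solution of the Yang-Baxter equation (YBE) supplies a spin chain with commuting
transfer matrices. The usual way to extract local Hamiltonians from them needs one
more property, regularity: at some point the $R$-matrix must reduce to the
permutation operator \cite{lus}. For a solution built by fusion \cite{krs}
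this property has to be established anew.

Maassarani \cite{zm} extended fusion to non-additive $R$-matrices. He showed that
the fused matrices are regular when the unitarity function has a simple zero at
the fusion point. His main application, Shastry's matrix \cite{sh,sw} and its
multi-flavor versions \cite{ff}, has a double zero instead. He found the spin-1
matrix to be non-regular at certain decoupling points, and left two problems open.
The first is to prove non-regularity for generic spectral parameters. The second
is to decide whether the higher-spin Hubbard models have local Hamiltonians, and
to calculate them. For a single XX copy he obtained such Hamiltonians as limits
from generic $q$, but no deformation was available for the coupled models.

Later work has gone in other directions. The models were extended to
superalgebras in \cite{dffr}. Beisert, de Leeuw and Nag \cite{bdn} removed the
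projector assumption from fusion, obtained the bound-state matrices of the
single-flavor model, and took up a nilpotent point as a special case. Fusion of
Temperley-Lieb matrices of non-zero loop weight is studied in \cite{dfhp}, and
non-regular $4\times4$ solutions in \cite{dp}. In representation theory, a scalar
$R$-matrix at coincident points characterizes the real simple modules \cite{kkko},
and a non-scalar one underlies the symmetric group action of imaginary Schur-Weyl
duality \cite{km}. These are the closest antecedents of the method used below.
To my knowledge the two problems of \cite{zm} have remained open.

Both are solved here. Section \ref{gen} is independent of any model. It shows
that fusion at a double zero always leads to a regular matrix, either the fused
one or a rational matrix made from its value at coincident points. With crossing
symmetry this value is then found at all fusion levels. Section \ref{hub} treats
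the Hubbard models of any spin. It proves non-regularity, constructs the local
Hamiltonians, and shows that the parity of $2s$ decides whether a local
interaction can also be obtained from the transfer matrices themselves. A lemma
needed for integer spin is proved in the appendix.

\section{Fusion at a double zero}\label{gen}

\subsection{The fused matrices}

We work with the braid form $\Rc={\cal P}R$, acting on $V\ot V$ with $V$
finite-dimensional. A subscript $j$ on a two-site operator means that it acts on
the factors $j$ and $j+1$. Let $\Rc(\la,\mu)$ be holomorphic for $\la,\mu$ in an
open set invariant under the shift $\la\mapsto\lb\equiv\la-\rho$, and let
\begin{gather}
\Rc_1(\mu,\nu)\Rc_2(\la,\nu)\Rc_1(\la,\mu)
=\Rc_2(\la,\mu)\Rc_1(\la,\nu)\Rc_2(\mu,\nu),\label{ybe}\\
\Rc(\la,\la)=1,\qquad \Rc(\mu,\la)\Rc(\la,\mu)=f(\la,\mu).\label{uni}
\end{gather}
The scalar $f$ is symmetric, and is assumed to be generically non-zero. We also
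assume that $Z=\ker\Rc(\la,\lb)$ is non-zero and independent of $\la$. In
\cite{zm}, $Z$ is the image of the projector $\pi^{(2)}$. No projector is needed here.

The fused space of level $k$ is
\begin{equation}
W_k=\bigcap_{j=1}^{k-1}V^{\ot(j-1)}\ot Z\ot V^{\ot(k-j-1)},\qquad W_1=V,\quad W_2=Z .
\end{equation}
Let $\Rc^{[k,l]}(\la,\mu)$ be the product of $kl$ matrices which carries $k$ lines
with parameters $\la,\la-\rho,\dots$ across $l$ lines with parameters
$\mu,\mu-\rho,\dots$. For instance
\begin{equation}
\Rc^{[2,2]}(\la,\mu)=\Rc_2(\la,\mb)\Rc_1(\la,\mu)\Rc_3(\lb,\mb)\Rc_2(\lb,\mu).
\end{equation}
Two special cases of (\ref{ybe}) are
\begin{equation}\label{pass}
\begin{split}
\Rc_2(\la,\lb)\,\big[\Rc_1(\la,\nu)\Rc_2(\lb,\nu)\big]
&=\big[\Rc_1(\lb,\nu)\Rc_2(\la,\nu)\big]\,\Rc_1(\la,\lb),\\
\Rc_1(\mu,\mb)\,\big[\Rc_2(\nu,\mb)\Rc_1(\nu,\mu)\big]
&=\big[\Rc_2(\nu,\mu)\Rc_1(\nu,\mb)\big]\,\Rc_2(\mu,\mb).
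\end{split}
\end{equation}
They show that $\Rc^{[k,l]}$ restricts to a map
$\Rc^{(k,l)}:W_k\ot W_l\to W_l\ot W_k$. These restrictions inherit the YBE and
unitarity. Up to a choice of basis, the matrix $R^{(2)}_{<12><34>}$ of \cite{zm}
is ${\cal P}\Rc^{(2,2)}/f(\la+\rho,\mu)$. The higher levels are the usual iteration of
that construction. On the periodic chain $W_k^{\ot N}$, with $\mu$ fixed, the
transfer matrices
\begin{equation}
\tau_l(\la)={\rm Tr}_0\big[R^{(l,k)}_{0N}(\la,\mu)\cdots R^{(l,k)}_{01}(\la,\mu)\big]
\end{equation}
commute for all $l$ and $\la$. We write $\cal T$ for the unital algebra they generate.

From now on $u=\la-\mu$, and the zero of $f$ is at least double:
\begin{equation}\label{dz}
f(\lb,\mu)=-\kappa(\mu)\,u^2+O(u^3)\quad\mbox{for all }\mu .
\end{equation}
By symmetry $f(\la,\mb)$ has the same leading term.

\begin{result}\label{r1}
If $\kappa(\mu)\neq0$ then $\Rc^{(2,2)}(\la,\mu)=\kappa u^2\,(\Sigma+O(u))$, where
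\begin{equation}\label{sig}
\Sigma^2=1,\qquad \Sigma_1\Sigma_2\Sigma_1=\Sigma_2\Sigma_1\Sigma_2,\qquad
\Sigma_1\Lc_2\Lc_1=\Lc_2\Lc_1\Sigma_2
\end{equation}
for every $\Lc=\Rc^{(l,2)}(\nu,\mu)$.
\end{result}

To prove this, let the parameters of three lines vary separately:
\begin{equation}\label{F}
F(\la_1,\la_2,\la_3)=\Rc_2(\la_1,\mb)\Rc_1(\la_1,\la_3)\Rc_3(\lb_2,\mb)\Rc_2(\lb_2,\la_3).
\end{equation}
Denote by $F_{ijk}$ the values of $F$ when each argument is $\mu$ (index 0) or
$\la$ (index 1). Thus $\Rc^{[2,2]}=F_{110}=F_{100}+F_{010}-F_{000}+O(u^2)$.
One has $F_{000}=f(\mb,\mu)=0$, and the YBE gives
\[
F_{010}=\Rc_3(\lb,\mu)\Rc_2(\lb,\mb)\Rc_3(\mu,\mb),\qquad
F_{100}=\Rc_1(\mb,\mu)\Rc_2(\la,\mu)\Rc_1(\la,\mb).
\]
The first vanishes on $Z\ot Z$. On this space the last factor of the second is
$O(u)$, so that $F_{100}=\Rc_1(\mb,\la)\Rc_1(\la,\mb)+O(u^2)=O(u^2)$.
Hence $\Rc^{(2,2)}$ is divisible by $(\la-\mu)^2$. The quotient satisfies the same
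Yang-Baxter equations, and equating three or two of the parameters gives the
last two relations in (\ref{sig}). The first relation follows from
\[
\Rc^{(2,2)}(\mu,\la)\Rc^{(2,2)}(\la,\mu)
=f(\la,\mu)f(\lb,\mb)f(\lb,\mu)f(\la,\mb)=\kappa^2u^4+O(u^5).
\]

If $\Sigma=\pm1$ the fused matrix is regular. We now turn to the remaining case.

\subsection{Local Hamiltonians without regularity}\label{loc}

First recall how locality arises \cite{lus}. Let $X(v)=1+O(v)$ act on $W\ot W$,
and let $t(v)$ be the transfer matrix of ${\cal P}X(v)$. Expand $t(v)$ in the
operators $X_j-1$. Every term of order less than $N$ misses a bond, where the
ring can be cut. To that order $t(v)t(0)^{-1}$ is therefore the product of
the $X_j$, each term being ordered with bond $j+1$ to the left of bond $j$.
Non-adjacent sets of bonds give commuting factors, so the logarithm contains
only connected sets of bonds. Its coefficient of $v^p$, $p<N$, is a sum of
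terms acting on at most $p+1$ consecutive sites.

The first two relations in (\ref{sig}) imply that $X(v)=1+v\Sigma$ solves the
additive YBE. This is the simplest case of Baxterization \cite{jones}. Define
\begin{equation}\label{H}
\log\big(t(v)t(0)^{-1}\big)=\sum_{p\geq1}v^pH_{p+1},\qquad
H_2=\sum_{j=1}^N\Sigma_j .
\end{equation}
The $H_p$ are local and commute with each other.

\begin{result}\label{r2}
Let a non-scalar $\Sigma$ on $W\ot W$ and a family of Lax operators $\Lc$
satisfy (\ref{sig}), and let $\cal T$ be the algebra of their transfer matrices.
\begin{enumerate}
\item[(a)] No scalar multiples of the $\Lc$ can converge to the identity of $W\ot W$.
\item[(b)] Each $\Sigma_j$, and hence each $H_p$ with $p\leq N$, commutes with $\cal T$.
\item[(c)] For $N\geq2P+2$, no non-trivial linear combination of
$H_2,\dots,H_{P+1}$ commutes with all the $\Sigma_j$. In particular these
Hamiltonians are linearly independent modulo $\cal T$.
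\end{enumerate}
\end{result}

For (a), such a limit would turn the third relation in (\ref{sig}) into
$\Sigma\ot1=1\ot\Sigma$, which makes $\Sigma$ a scalar. This argument, also
found in \cite{dp}, does not use the first two relations. For (b), the third
relation says that $\Sigma_j$ commutes with $L_{0,j+1}L_{0j}$. Cyclicity of the
trace takes care of $j=N$.

For (c) we first show that the representation of the symmetric group $S_n$ on
$W^{\ot n}$, $n\geq3$, contains the Young diagram $(n-1,1)$ or its transpose.
Since $\Sigma$ is not a scalar, $\Sigma_1\neq\Sigma_3$. So $W^{\ot n^2}$ contains
a diagram which is neither a single row nor a single column. This diagram has a
row or column of length at least $n$, and thus contains $(n-1,1)$ or its
transpose. The claim follows from the branching rule, because the restriction of
$W^{\ot n^2}$ to $S_n$ is a multiple of $W^{\ot n}$.

Now let $Q=\sum_{p\leq P}c_pH_{p+1}$, where we may assume $c_P\neq0$. The operator
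$H_{p+1}$ is a sum of words of length $p$ in the $\Sigma_j$. The increasing word
$\Sigma_{i+1}\cdots\Sigma_{i+p}$ comes only from the $p$-th power in the series
of the logarithm, and has the coefficient $(-1)^{p-1}/p$. The commutator
$[\Sigma_i,Q]$ involves only $\Sigma_{i-P},\dots,\Sigma_{i+P}$, so it represents
an element of the group algebra of $S_{2P+2}$. Evaluate this element on
permutation matrices. The only word of length at most $P+1$ which takes
$i+P+1$ to $i$ is $\Sigma_i\Sigma_{i+1}\cdots\Sigma_{i+P}$. It occurs in
$\Sigma_iQ$ and not in $Q\Sigma_i$. The corresponding matrix element is
$(-1)^{P-1}c_P/P\neq0$. A commutator vanishes in the trivial representation, so
ours is non-zero in $(2P+1,1)$. The same holds for the transposed diagram, where
the matrix element changes at most by a sign. Hence $[\Sigma_i,Q]\neq0$.

This construction agrees with the limit used in \cite{zm} for the spin-1 XX
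chain. The renormalized braid matrix used there equals $\sin\gamma\sin2\gamma$ at
$\la=0$, and $-\la\Sigma+O(\la^2)$ at $\gamma=\pi/2$. Setting
$\la=-v\sin\gamma\sin2\gamma$ and letting $\gamma\to\pi/2$ gives $1+v\Sigma$ up to
normalization. The deformation is thus not needed.

\subsection{Crossing points}\label{cro}

We now add the following assumptions. The matrix $\Rc$ has period $2\rho$ in each
argument. Its value $\Rc(\la,\lb)=e$ is constant and generates a Temperley-Lieb
algebra of loop weight zero,
\begin{equation}\label{tl}
e_j^2=0,\qquad e_je_{j\pm1}e_j=e_j .
\end{equation}
Finally, the crossing relations hold:
\begin{equation}\label{cr1}
e_2\Rc_1(\la,\mu)=e_2e_1\Rc_2(\mu,\lb),\qquad
\Rc_1(\la,\mu)e_2=\Rc_2(\mb,\la)e_1e_2 .
\end{equation}
Multiplying them by $e_1$ and renaming the parameters gives
\begin{equation}\label{cr2}
e_1\Rc_2(\la,\mu)=e_1e_2\Rc_1(\mb,\la),\qquad
\Rc_2(\la,\mu)e_1=\Rc_1(\mu,\lb)e_2e_1 .
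\end{equation}
Let $M=Z/\im e$.

\begin{result}\label{r3}
Let $\kappa(\mu)\neq0$. On the whole of $V^{\ot4}$ one has
$\Rc^{[2,2]}=\kappa u^2(\sigma+O(u))$ with
\begin{equation}\label{sigma}
\sigma=1-e_1e_2-e_2e_1-e_2e_3-e_3e_2+e_2e_1e_3e_2 .
\end{equation}
This operator defines actions of $S_m$ on $Z^{\ot m}$ and $M^{\ot m}$, whose fixed
subspaces are denoted by $\Sym^mZ$ and $\Sym^mM$. At every level
\begin{equation}\label{level}
\Rc^{(k,k)}(\la,\mu)=(\kappa u^2)^{\lfloor k^2/4\rfloor}\,(\Sigma+O(u)),
\end{equation}
where $\Sigma$ satisfies (\ref{sig}) with $\Lc=\Rc^{(l,k)}(\nu,\mu)$. Moreover:
\begin{enumerate}
\item[(a)] $W_{2m}=\Sym^mZ$, and $\Sigma$ is the permutation which exchanges the two
halves of $Z^{\ot2m}$.
\item[(b)] $W_{2m+1}\cong\Sym^mM\ot V$. The action of $S_N$ on $W_{2m+1}^{\ot N}$ is
equivalent to the action by block permutations on $(\Sym^mM)^{\ot N}$, tensored
with the trivial action on $V^{\ot N}$.
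\end{enumerate}
\end{result}

Crossing determines seven of the eight values $F_{ijk}$ exactly. With
$g=f(\la,\mb)$ and $\tilde g=f(\lb,\mu)$, equations (\ref{uni}), (\ref{cr1}) and
(\ref{cr2}) give $F_{000}=0$ and
\begin{align*}
F_{100}&=\Rc_2(\la,\mb)\Rc_1(\la,\mu)e_2=g\,e_1e_2, &
F_{001}&=e_2\Rc_1(\mu,\la)\Rc_2(\mb,\la)=g\,e_2e_1,\\
F_{111}&=\Rc_2(\la,\mb)\Rc_3(\lb,\mb)e_2=g\,e_3e_2, &
F_{010}&=e_2\Rc_3(\lb,\mb)\Rc_2(\lb,\mu)=\tilde g\,e_2e_3,\\
F_{101}&=\Rc_2(\la,\mb)\Rc_2(\mb,\la)=g, &
F_{011}&=e_2\Rc_1(\mu,\la)\Rc_3(\lb,\mb)e_2=g\,e_2e_1e_3e_2 .
\end{align*}
The third mixed difference of a holomorphic function is $O(u^3)$. Therefore
\[
F_{110}=F_{111}+F_{100}+F_{010}+F_{001}-F_{101}-F_{011}-F_{000}+O(u^3),
\]
and (\ref{sigma}) follows from (\ref{dz}). As in Result \ref{r1}, $\sigma$ is an
involution and satisfies the braid relation.

By (\ref{pass}) and periodicity, a line crossing a fused pair preserves both
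$\ker e$ and $\im e$. So $\sigma$ acts on $Z\ot Z$ and on $M\ot M$. On
$Z\ot Z$ it reads
\begin{equation}\label{sz}
\sigma=1+(e_2e_1e_3-e_1-e_3)\,e_2 .
\end{equation}
Also $e_2\sigma=-e_2$ by (\ref{tl}). A vector of $Z\ot Z$ is thus fixed by $\sigma$
if and only if it is annihilated by $e_2$. This gives $W_{2m}=\Sym^mZ$. By
periodicity $\Rc^{[2m,2m]}(\la,\mu)$ is a product of $m^2$ copies of
$\Rc^{[2,2]}(\la,\mu)$, which proves (\ref{level}) and (a) for even $k$.

For $k=2m+1$, consider the map
\[
\Phi:\;W_{2m+1}\subset\Sym^mZ\ot V\longrightarrow\Sym^mM\ot V .
\]
The Temperley-Lieb algebra of loop weight zero on an odd number of strands is
semisimple \cite{rsa}. The ideal generated by the $e_j$ then has a unit element
$z$. This element annihilates $W_{2m+1}$ and acts as the identity on
$\sum_j\im e_j$. The kernel of $\Phi$ lies in both spaces, so $\Phi$ is injective.

To see that $\Phi$ is onto, lift a vector of $\Sym^mM\ot V$ and average over
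$S_m$. This gives $v\in W_{2m}\ot V$. Put $v_{2m+1}=v$ and $v_j=e_jv_{j+1}$ for
$j\leq 2m$. From (\ref{tl}) and $e_iv=0$ for $i<2m$, one finds that $e_iv_j=v_i$ if
$|i-j|=1$, and $e_iv_j=0$ otherwise. Hence
\[
v_{2m+1}-v_{2m-1}+v_{2m-3}-\cdots+(-1)^mv_1
\]
belongs to $W_{2m+1}$. Each term lies in $Z^{\ot m}\ot V$, and each term after the
first has a factor in $\im e$. The sum thus has the same image as $v$.

The matrices $\Rc^{[1,2]}$ and $\Rc^{[2,1]}$ both equal $e_2$ at $u=0$. The maps
$V\ot M\to M\ot V$ and $M\ot V\to V\ot M$ which they induce therefore vanish
there. Write these maps as $u\,\gamma(\la,\mu)$ and $u\,\tilde\gamma(\la,\mu)$.
Unitarity reads
\[
-u^2\,\tilde\gamma(\mu,\la)\gamma(\la,\mu)=f(\la,\mu)f(\la,\mb).
\]
So $\gamma\equiv\gamma(\mu,\mu)$ is invertible and
$\tilde\gamma(\mu,\mu)=\kappa\gamma^{-1}$. By the YBE, the maps $\sigma$,
$\gamma$, $\gamma^{-1}$ and the identity of $V\ot V$ combine into an involutive
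solution of the braid relation on $M\oplus V$. The symmetric groups act in this way
on the tensor powers of $M\oplus V$.

Under $\Phi$, the matrix $\Rc^{(k,k)}$ becomes a product of $m^2$ crossings of type
$MM$, $m$ of each mixed type, and one of type $VV$. Its leading term is
$(\kappa u^2)^{m^2+m}$ times the permutation exchanging two blocks
$M^{\ot m}\ot V$. This is (\ref{level}), and (\ref{sig}) follows as before. On $N$
blocks, conjugate by the permutation which moves all the $V$'s to the right and
keeps the order of the $M$'s and of the $V$'s. Then $\Sigma_j$ becomes the exchange
of two blocks $M^{\ot m}$, times a transposition of two adjacent $V$'s. The latter
acts as the identity. This proves (b).

\section{Hubbard fusion and locality}\label{hub}

We first bring the multi-flavor Hubbard matrix to a form in which crossing can be
checked. The coincident values and the local Hamiltonians follow. We then
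determine when the transfer matrices produce a local interaction.

\subsection{The Hubbard matrix}

Split a basis of $\bC^n$ into non-empty sets $A$ and $B$, with $n_1$ and $n_2$
elements. Let $C=-1$ on $A$ and $C=+1$ on $B$, and write $C_j$ for $C$ at site $j$.
For $a\in A$, $\beta\in B$ and a twist $x\neq0$, set
\[
T|a\beta\rangle=x\,|\beta a\rangle,\qquad T|\beta a\rangle=x^{-1}|a\beta\rangle ,
\]
with $T=0$ on the other basis states. With $\Pi=\frac12(1-C_1C_2)$, the XX matrix
is $\Rc^{X}(\la)=\Pi+(1-\Pi)\cos\la+T\sin\la$. Primes refer to a second copy,
with its own $n_1'$, $n_2'$ and $x'$, and $V=\bC^n\ot\bC^{n'}$. Up to a gauge
transformation, the Hubbard matrix is
\begin{equation}\label{r}
\check r(\la,\mu)=\Rc^{X}(\la-\mu)\Rc^{X\prime}(\la-\mu)
+\alpha(\la,\mu)\,\Rc^{X}(\la+\mu)C_1\,\Rc^{X\prime}(\la+\mu)C_1' ,
\end{equation}
where $\sinh2h(\la)=U\sin2\la$, $w=\cosh2h$ and
\begin{equation}\label{alpha}
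\alpha(\la,\mu)=\frac{\sin(\la-\mu)}{\sin(\la+\mu)}\tanh\big(h(\la)+h(\mu)\big)
=\frac{U\sin2(\la-\mu)}{w(\la)+w(\mu)} .
\end{equation}
The second form is obtained by adding the equations for $h(\la)$ and $h(\mu)$.
We take from the literature that (\ref{r}) satisfies (\ref{ybe}) and (\ref{uni})
\cite{sw,ff,zm}. The fusion point is $\rho=\pi/2$, with $w(\lb)=w(\la)$.

Apply the gauge transformation
$\Rc=(G(\mu)\ot G(\la))\,\check r\,(G(\la)\ot G(\mu))^{-1}$ with
$G(\la)=\exp\frac{i\la}2(C+C')$. It leaves $T$ and $1-\Pi$ unchanged, and replaces
$\Pi$ by $\Pi\cos u+\frac i2(C_2-C_1)\sin u$. In terms of
$\ve=T+\frac i2(C_2-C_1)$ one has $\ve C_1=TC_1-i\Pi$ and
$C_1\ve=-TC_1-i\Pi$. This gives
\begin{align}
\Rc(\la,\mu)&={\sf a}\,{\sf a}'+\alpha\,{\sf b}\,{\sf b}',\qquad\qquad
{\sf a}=\cos(\la-\mu)+\ve\sin(\la-\mu),\label{R}\\
{\sf b}&=\cos\la\cos\mu\;C_1-\sin\la\sin\mu\;C_2
+\sin\la\cos\mu\;\ve C_1-\cos\la\sin\mu\;C_1\ve .\nonumber
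\end{align}
On the fused chain a gauge transformation is a change of basis at each site, so it
affects none of the conclusions below.

The matrix (\ref{R}) has period $\pi$ in each argument, and
$\Rc(\la,\lb)=e=\ve\ve'$. On the pair of states $|a\beta\rangle,|\beta a\rangle$,
$\ve$ is the standard Temperley-Lieb matrix
$\left(\begin{smallmatrix}q&x^{-1}\\x&q^{-1}\end{smallmatrix}\right)$ at $q=i$.
Flavors play a passive role, as in \cite{zmf}. A basis state of one copy on an
open chain is specified by its pattern of $A$'s and $B$'s, the word formed by its
$A$-flavors, and the word formed by its $B$-flavors. The operators $\ve_j$ and
$C_j$ act on the pattern as in the single-flavor case and conserve both words.
Hence $\ve$, $\ve'$ and $e$ satisfy (\ref{tl}).

To check crossing, use $\ve_j(C_j+C_{j+1})=(C_j+C_{j+1})\ve_j=0$ and
(\ref{tl}) to obtain
\begin{align*}
\ve_2\,C_1&=-\ve_2\ve_1\,C_2\ve_2, & \ve_2\,C_2&=\ve_2\ve_1\,\ve_2C_2,\\
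\ve_2\,\ve_1C_1&=-\ve_2\ve_1\,C_2, & \ve_2\,C_1\ve_1&=\ve_2\ve_1\,C_3 .
\end{align*}
Since $\cos\lb=\sin\la$ and $\sin\lb=-\cos\la$, it follows that
\[
\ve_2\,{\sf a}_1(\la,\mu)=\ve_2\ve_1\,{\sf a}_2(\mu,\lb),\qquad
\ve_2\,{\sf b}_1(\la,\mu)=-\ve_2\ve_1\,{\sf b}_2(\mu,\lb).
\]
The signs of the two copies cancel, and $\alpha(\mu,\lb)=\alpha(\la,\mu)$. This proves
the first relation in (\ref{cr1}). The second is its transpose, because
transposition takes $\Rc(\la,\mu)$ to $\Rc(-\mu,-\la)$ with inverted twists.

On a state with all flavors in $A$ and $A'$, $\Rc$ acts as
$\cos^2(\la-\mu)+\alpha\cos^2(\la+\mu)$. Hence
\begin{equation}
f(\la,\mu)=\cos^4(\la-\mu)-\alpha^2\cos^4(\la+\mu),\qquad
\kappa(\mu)=\frac{U^2\sin^42\mu}{w(\mu)^2} .
\end{equation}
Call $(U,\mu)$ \emph{generic} if $U\,w(\mu)\sin2\mu\neq0$. At such a point all
the assumptions of section \ref{gen} hold in a neighborhood of
$\mu+\frac\pi2\mathbb Z$. The parameter $\nu$ in (\ref{sig}) need not lie in this
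neighborhood, since no limit is taken in it.

\subsection{Fusion}

As in \cite{zm} we speak of spin $s=k/2$, since for a single XX copy $W_k$ would be
the spin-$s$ space. Let $D=nn'$ and $D_0=n_1n_2n_1'n_2'$. Define $\xi>\eta>0$ by
$\xi+\eta=D$ and $\xi\eta=D_0$, which is possible because $D^2\geq16D_0$. Then
\begin{equation}\label{dim}
d_k\equiv\dim W_k=\xi^k+\xi^{k-1}\eta+\cdots+\eta^k .
\end{equation}
Indeed, $W_k$ is dual to the degree-$k$ part of the quadratic algebra whose
relations are the rows of $e$. There is one relation for each
$(a,\beta,a',\beta')$. Order words lexicographically, with the letters of
$A\times A'$ largest. The leading words are then $(aa')(\beta\beta')$, and no two
of them overlap. By the diamond lemma \cite{berg}, the words which avoid them form
a basis. Counting these words gives $d_{k+1}=Dd_k-D_0d_{k-1}$, and so (\ref{dim}).
For the original Hubbard model $d_k=4,15,56,209,\dots$.

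Let $s_Y(x|y)$ be the hook Schur function of a Young diagram $Y$, in $p$ even
and $q$ odd variables. We use two facts from \cite{br}. If $t$ is diagonal on
$\bC^{p|q}$ with eigenvalues $(x|y)$, and $\pi\in S_N$ acts by graded
permutations, then ${\rm tr}(\pi\,t^{\ot N})=\sum_Y\chi_Y(\pi)s_Y(x|y)$.
For positive arguments, $s_Y$ is positive if $Y_{p+1}\leq q$ and vanishes otherwise.

\begin{result}\label{r4}
At generic $(U,\mu)$, the multiplicity of the diagram $Y$ in the representation
of $S_N$ on $W_k^{\ot N}$ is
\begin{equation}\label{mult}
\begin{array}{ll}
s_Y(\xi^k,\xi^{k-2}\eta^2,\dots,\eta^k\,|\,
\xi^{k-1}\eta,\xi^{k-3}\eta^3,\dots,\xi\eta^{k-1}), & k=2m,\\[1mm]
D^N\,s_Y(\xi^{2m},\xi^{2m-2}\eta^2,\dots,\eta^{2m}), & k=2m+1 .
\end{array}
\end{equation}
\end{result}

The proof reads the character from the dimensions of the symmetric powers, as is
done for Hecke operators in \cite{hai}. A class function on $S_r$ is determined by
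its averages over the Young subgroups $S_{m_1}\times S_{m_2}\times\cdots$. For the
character of $Z^{\ot r}$ these averages are $\prod_id_{2m_i}$, by Result
\ref{r3}(a). Take $t={\rm diag}(\xi^2,\eta^2\,|\,\xi\eta)$ on $\bC^{2|1}$. By
(\ref{dim}), its trace on the graded symmetric power $\Sym^m\bC^{2|1}$ is $d_{2m}$.
The character of $Z^{\ot r}$ is therefore ${\rm tr}(\pi\,t^{\ot r})$.

Now set $r=mN$, and evaluate this character on a block permutation multiplied by
the symmetrizers of the $N$ blocks. The character of $W_{2m}^{\ot N}$ is seen to
be ${\rm tr}(\pi\,t^{\ot N})$ on $(\Sym^m\bC^{2|1})^{\ot N}$. The space
$\Sym^m\bC^{2|1}$ is $\bC^{m+1|m}$, and the eigenvalues of $t$ on it are the
arguments in the first line of (\ref{mult}). For odd $k$, Result \ref{r3}(b) gives
$\dim\Sym^mM=d_{2m+1}/D=\sum_{i=0}^m\xi^{2m-2i}\eta^{2i}$. The same argument applies
with $t={\rm diag}(\xi^2,\eta^2)$ on $\bC^2$, and $V^{\ot N}$ supplies the factor $D^N$.

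For $N=2$ and $k\geq2$ both diagrams occur, so $\Sigma$ is not a scalar. For
example, at spin 1 with a single flavor it has 209 eigenvalues $+1$ and 16
eigenvalues $-1$. This leads to the answer to both problems of \cite{zm}.

\begin{result}\label{r5}
Let $k\geq2$, with arbitrary flavors, twists, $U$ and $\mu$. There is no value of
$\la$ and no scalar normalization for which $R^{(k,k)}(\la,\mu)$ is regular.
For $N\geq2P+2$ there are $P$ translation-invariant Hamiltonians of range at most
$P+1$, linearly independent modulo the identity, which commute with each other
and with all the $\tau_l(\la)$. They are given by (\ref{H}) if $(U,\mu)$ is generic,
and for all $(U,\mu)$ if $k$ is even.
\end{result}

At generic points this is Result \ref{r2}. Any other point is a limit of generic
ones, and by (\ref{alpha}) the Lax operators are continuous wherever
$w(\la)+w(\mu)\neq0$. For even $k$, $\Sigma$ depends on neither $U$ nor $\mu$, so
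(\ref{sig}) holds everywhere and Result \ref{r2} applies again. For odd $k$ we use
the compactness of Grassmannians. Along a subsequence of generic points, the planes
spanned by $1$ and $\Sigma$ converge to a plane. This plane contains a non-scalar
solution of the third relation in (\ref{sig}), which is all that Result
\ref{r2}(a) uses. Likewise the spans of $1,H_2,\dots,H_{P+1}$ converge along a
subsequence to a space of dimension $P+1$. Range, translation invariance and the
commutation relations are preserved in the limit.

At spin 1, equation (\ref{sz}) gives the Hamiltonian on
$Z^{\ot N}\subset V^{\ot2N}$ in closed form, with indices modulo $2N$:
\begin{equation}
H_2=\sum_{j=1}^N\big[1+(e_{2j}e_{2j-1}e_{2j+1}-e_{2j-1}-e_{2j+1})\,e_{2j}\big],
\qquad e=\ve\ve' .
\end{equation}

The open-chain Hamiltonian $\sum_{j<N}\Sigma_j$ belongs to the group algebra of
$S_N$. It is therefore diagonalizable with real spectrum. By Result \ref{r4}, its
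levels are exactly those of the open Sutherland chain \cite{suth} of $su(m+1|m)$
for $k=2m$, and of $su(m+1)$ for $k=2m+1$. The levels of symmetry type $Y$ are
repeated with the multiplicity (\ref{mult}). Spin 1 thus gives the levels of the
supersymmetric $t$-$J$ chain, and spin $\frac32$ those of the Heisenberg chain.
For a single XX copy of spin 1, a connection with the $t$-$J$ model appears in the
work of Hagendorf \cite{hag}.

\subsection{Locality and non-locality}

The $H_p$ are conserved, but by Result \ref{r2}(c) they are not functions of the
transfer matrices. The algebra $\cal T$ is finite-dimensional. It therefore contains
all derivatives of the transfer matrices in any normalization, and all their
logarithmic derivatives where these exist. Whether it contains a local interaction
depends on the parity of $k$.

Let first $k=2m+1$, let $(U,\mu)$ be generic, and put ${\cal S}=\Sym^mM$. A line $V$
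crossing $m$ lines $M$ gives a product of $m$ maps $\gamma(\la,\mu)$. By the YBE this
product intertwines the actions of $S_m$, and so restricts to a map
$\Gamma(\la):V\ot{\cal S}\to{\cal S}\ot V$. The value $\Gamma=\Gamma(\mu)$ is
invertible. Each site $W_k={\cal S}\ot V$ thus has a second factorization, as
$V\ot\cal S$. Let
\begin{equation}
{\cal H}=\partial_\la\Rc(\la,\mu)\big|_{\la=\mu}
=\ve+\ve'+\frac U{w(\mu)}\,{\sf b}(\mu,\mu)\,{\sf b}'(\mu,\mu)
\end{equation}
be the Hamiltonian density of the unfused Hubbard model.

\begin{result}\label{r6}
For $k=2m+1$ and generic $(U,\mu)$, the matrix $\hat\tau(\la)=u^{-mN}\tau_1(\la)$ is
holomorphic and invertible at $\la=\mu$. The operators $K_{p+1}\in\cal T$ defined by
$\log(\hat\tau(\la)\hat\tau(\mu)^{-1})=\sum_pu^pK_{p+1}$ have range at most $p+1$
for $p<N$. The first one has the density
\begin{equation}\label{K}
(1\ot1\ot\Gamma)\,(1\ot{\cal H}\ot1)\,(1\ot1\ot\Gamma)^{-1}
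+\big(\partial_\la\Gamma(\mu)\,\Gamma^{-1}\big)\ot1\ot1
\end{equation}
on $({\cal S}\ot V)\ot({\cal S}\ot V)$. For $N\geq3$, $K_2$ is not a sum of one-site
operators.
\end{result}

The mechanism is that of the alternating spin chains \cite{dvw}. On
$V\ot{\cal S}\ot V$ one has
\[
u^{-m}\Rc^{(1,k)}(\la,\mu)=(1\ot\Rc(\la,\mu))\,(\Gamma(\la)\ot1)
\equiv X(\la)\,(\Gamma\ot1),\qquad X(\mu)=1 .
\]
So $\hat\tau(\mu)$ is the tensor product of the invertible maps
$\Gamma:V_{j-1}\ot{\cal S}_j\to{\cal S}_j\ot V_j$. Expand $\hat\tau(\la)$ in the
$X_j-1$, cut the ring as in section \ref{loc}, and move the constant factors
$\Gamma$ to the right. The factor of site $j+1$ conjugates $X_j$ and commutes
with the earlier $X$'s. This turns $X_j$ into the operator
$(1\ot1\ot\Gamma)(X\ot1)(1\ot1\ot\Gamma)^{-1}$ on sites $j$ and $j+1$. Up to terms
of order $u^N$, $\hat\tau(\la)\hat\tau(\mu)^{-1}$ is the ordered product of these
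operators. Locality and (\ref{K}) follow.

For the last statement it suffices that $\cal H$ is not a sum of one-site operators.
Consider the amplitude of $|a\beta\rangle\to|\beta a\rangle$ in the two primed
backgrounds $|a'a'\rangle$ and $|\beta'\beta'\rangle$. The operator ${\sf b}'$ takes
opposite values on them, so the two amplitudes add up to $2x\neq0$.

The $K_p$ belong to $\cal T$, so they commute with the $H_p$. At integer spin they
have no counterpart.

\begin{result}\label{r7}
Let $k$ be even, with arbitrary flavors, twists, $U$ and $\mu$. Let $Q\in\cal T$ be
a sum of terms, each acting on at most $\ell$ consecutive sites, with
$N\geq2\ell$. Then $Q$ is a sum of one-site operators.
\end{result}

The appendix shows that if $y\ot1$ or $1\ot y$ commutes with $\Sigma$, then $y$ is a
scalar. Consequently, if an operator on the chain commutes with $\Sigma_j$ and acts
trivially on one of the sites $j$, $j+1$, it acts trivially on both.

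Let $O$ act on site $N$. Since $Q$ commutes with every $\Sigma_j$, the commutator
$[Q,O]$ commutes with $\Sigma_1,\dots,\Sigma_{N-2}$. It acts trivially on site
$\ell$, because no term of $Q$ contains both that site and site $N$. Proceeding
bond by bond in both directions, we find that it acts trivially on all the sites
$1,\dots,N-1$. Thus $[Q,\,\cdot\,]$ is a derivation of the matrix algebra of site
$N$, and in the same way of every other site. Such derivations are inner.
Subtracting the corresponding one-site operators from $Q$ leaves an operator
which commutes with everything, that is, a scalar.

\section{Conclusion}

Fusion at a double zero of the unitarity function may destroy regularity. When
it does, the value of the fused matrix at coincident points is a non-trivial
involution, and its Baxterization gives independent local conserved quantities. At a
crossing point this involution is the Temperley-Lieb element (\ref{sigma}),
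whatever the model.

The multi-flavor Hubbard matrices of spin $s\geq1$ are never regular and always
have local Hamiltonians, as was expected in \cite{zm}. For integer spin the
Hamiltonians found here do not depend on the coupling, and no local interaction can
be extracted from the transfer matrices. For half-odd-integer spin, the transfer
matrix with a spin-$\frac12$ auxiliary space gives in addition the
Hamiltonian (\ref{K}), built from the Hubbard density.

Some questions remain. For odd $k$ at non-generic points, which include $\mu=0$, the
local Hamiltonians were obtained only as limits, and Result \ref{r6} is not
claimed. The spectra of the periodic Hamiltonians were not calculated, and their
hermiticity was not examined. It is also not known whether there are local conserved
quantities beyond the $H_p$, the $K_p$ and the one-site symmetries.

\section*{Appendix: One-site operators commuting with $\Sigma$}

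Let $k=2m$, $W=W_k$ and ${\cal V}=V^{\ot k}$. Suppose that $y\in{\rm End}\,W$ and
that $y\ot1$ commutes with $\Sigma$ on $W\ot W$. We show that $y$ is a scalar. The
case of $1\ot y$ is the mirror image.

The product of $m^2$ operators $\sigma$ which defines $\Sigma$ acts on all of
${\cal V}\ot{\cal V}$. By (\ref{pass}) it exchanges $W\ot\cal V$ and
${\cal V}\ot W$. Let $E$ be the operator obtained from $\Rc^{[k,k]}$ by replacing
every $\Rc$ with $e$. As a Temperley-Lieb diagram it consists of $k$ nested caps
and $k$ nested cups. On ${\cal V}^{\ot3}$ one has
\begin{equation}\label{br}
E_1E_2E_1=E_1,\qquad E_2\Sigma_1\Sigma_2=E_2E_1 .
\end{equation}
The first identity is an isotopy of diagrams. For the second, take $k=2$ and rotate
the diagrams in (\ref{sigma}) by two of their eight end points. This exchanges $1$
with $e_2e_1e_3e_2$, and permutes $e_1e_2$, $e_2e_1$, $e_2e_3$, $e_3e_2$
cyclically. So $\sigma$ is invariant, which means that $E_2\sigma_1=E_2E_1\sigma_2$.
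With $\sigma^2=1$ this is (\ref{br}). It says that a pair of strands may be pulled
across a double cap. Pulling each of $m$ pairs across $m$ nested double caps,
the innermost one first, gives the general case.

Let $J=\im E\subset{\cal V}\ot{\cal V}$. Let ${\cal A}\subset W$ be spanned by the
states with all $k$ sites in $A\times A'$, and ${\cal B}\subset W$ by those with all
sites in $B\times B'$. For a single flavor $E$ has rank at most one, since it contains
the factor $e_1e_3\cdots e_{2k-1}$. Its matrix element from ${\cal A}\ot{\cal B}$ to
${\cal B}\ot{\cal A}$ is $(xx')^{k^2}\neq0$, since every generator must make an
exchange. Conservation of the flavor words then shows, for any number of flavors,
that $E$ maps ${\cal A}\ot{\cal B}$ isomorphically onto $J$. We identify these two
spaces.

In particular $E_1$ maps $W\ot{\cal V}\ot W$ onto $J\ot W$. Let $\theta$ be the
restriction of $E_2$ to $J\ot W$. By (\ref{br}), $\theta$ is injective and its
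image lies in $W\ot J$. It is thus an isomorphism onto $W\ot J$. On
$W\ot{\cal V}\ot W$, the assumption on $y$ gives
\[
\theta E_1y_1=E_2\Sigma_1\Sigma_2\,y_1=y_1E_2\Sigma_1\Sigma_2=y_1\theta E_1 .
\]
Neither $E_1$ nor $y_1$ acts on the third factor. Hence
$\theta^{-1}(y\ot1)\theta=\tilde y\ot1$ for some $\tilde y\in{\rm End}\,J$.

Conservation of the flavor words also fixes $\theta$ on $J\ot\cal A$:
\[
\theta\big((\phi\ot\psi)\ot\tilde\phi\big)=c\;\phi\ot(\tilde\phi\ot\psi),
\qquad\phi,\tilde\phi\in{\cal A},\quad\psi\in{\cal B},
\]
with a constant $c\neq0$. The subspace $J\ot\cal A$ is invariant under $\tilde y\ot1$.
On it, $\theta$ turns any operator on the factor $\cal B$ of $J$ into an operator
which commutes with $y\ot1$. So $\tilde y$ commutes with ${\rm End}\,\cal B$. The same
argument on $J\ot\cal B$ shows that it commutes with ${\rm End}\,\cal A$. Therefore
$\tilde y$ is a scalar, and so is $y$.

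\end{document}
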